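# Tight Bounds for Equivalence Testing of Markov Chains from Single Trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study equivalence (two-sample) testing in the single-trajectory model of Daskalakis, Dikkala and Gravin (2018). The tester sees one trajectory from each of two unknown symmetric $n$-state Markov chains, begun at a common arbitrary state. We prove that length $\Theta(n^{3/2}/\varepsilon)$ is necessary and sufficient to tell equal chains from $\varepsilon$-far ones. Earlier methods need a length that grows with the hitting or cover time, which can be arbitrarily large.

For reversible chains with stationary probabilities at least $\alpha$, we obtain the tight bound $\Theta(\sqrt n/(\alpha\varepsilon))$. We also give a test for non-reversible chains. Our tests use an analogue of the slice-wise chi-square divergence that Adar, Fischer and Levi (2024) introduced for subcube conditional sampling.

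## 1 Introduction

A distribution tester has to decide, from few observations, whether its input has a given property or is far from having it. One of the oldest such tasks is equivalence testing, also called closeness testing, where the input is a pair of unknown distributions and the property is that they are equal [BFR+13]. For independent samples its complexity is known, both in total-variation distance [CDVV14] and in Hellinger distance [DK16, DKW18].

Many sources do not produce independent samples. Daskalakis, Dikkala and Gravin [DDG18] proposed a model in which the tester watches one trajectory of an $n$-state Markov chain, and can neither choose the initial state nor restart the chain. Their distance measures the rate at which trajectories of two chains become distinguishable from the least favorable common initial state.

The published bounds for this distance concern identity testing, where one of the two chains is given explicitly. For symmetric chains, [DDG18] proved a lower bound of $\Omega(n/\varepsilon)$ and an upper bound of $\tilde O(n/\varepsilon+t_{\rm hit})$, where $t_{\rm hit}$ is the hitting time. Cherapanamjeri and Bartlett [CB19] removed the hitting time, obtaining $\tilde O(n/\varepsilon^4)$. Fried and Wolfer [FW22] obtained $\tilde O(1/(\alpha\varepsilon^4))$ for reversible chains whose stationary distributions are close to each other and bounded below by $\alpha$.

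The case of two unknown chains (henceforth EQUIVALENCE) is among the open questions of [DDG18]. Their reduction to independent samples applies to it, but still costs the hitting time. The method of [CB19] does not apply, since it begins by decomposing the known chain. Tests for the row-wise total-variation distance [WK20], including two-sample ones [CDL21, HR22], have to visit every state. To our knowledge, no bound in terms of $n$ and $\varepsilon$ alone was known.

We show that the complexity of EQUIVALENCE for symmetric chains is $\Theta(n^{3/2}/\varepsilon)$. For fixed $\varepsilon$ this exceeds the $O(n^{4/3})$ cost of testing from independent transitions out of uniformly random states. The reason is that two trajectories of the same chain can take a long time to reach a common place where they can be compared.

Our main test has a parallel in the subcube equivalence test of Adar, Fischer and Levi [AFL24]. They bound a global distance by a *slice-wise chi-square divergence*, which adds up symmetric chi-square divergences between next-symbol distributions. The weights come from one input, so the other input is needed only through single-step samples. They detect this divergence by balancing work across dyadic scales, following Levin [Lev85]. We use a similar divergence for Markov chains, where a slice is a row of the transition matrix. The new difficulty is that we cannot query a slice of our choice. We use effective resistances to show that suitable weights can be learned from one trajectory, in a region that the other also visits.

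The chain-rule approach of [AFL24] gives a test without reversibility. We do not determine the optimal length in that case: for doubly stochastic chains it lies between $\Omega(n^{3/2}/\varepsilon)$ and $O(n^{5/2}/\varepsilon)$.

## 2 Organization of the paper

Section 3 states the theorems, and Section 4 contains the definitions and the known results that we use. Section 5 derives the main upper bound from four lemmas and then proves them. Section 6 gives the matching lower bound, and Section 7 treats non-reversible chains. The main test is written out in the appendix.

## 3 Our results

A chain is *$\alpha$-reversible* if it satisfies detailed balance with respect to a distribution whose entries are all at least $\alpha$. Our main test needs this assumption for only one of the two chains, and does not need to know the distribution.

**Theorem 1.** *There is an $\varepsilon$-test for EQUIVALENCE of length $O(\sqrt n/(\alpha\varepsilon))$ for pairs $(P,Q)$ in which $P$ is $\alpha$-reversible and $Q$ is arbitrary.*

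The dependence on all three parameters is optimal.

**Theorem 2.** *For all sufficiently large $n$, all $0<\alpha\le 1/n$ and all $0<\varepsilon\le1$, every $\varepsilon$-test for EQUIVALENCE has length $\Omega(\sqrt n/(\alpha\varepsilon))$. This holds even if both chains are $\alpha$-reversible with respect to the same known distribution.*

The symmetric chains are exactly the $1/n$-reversible ones, which gives the answer in the setting of [DDG18].

**Corollary 3.** *The optimal length of an $\varepsilon$-test for EQUIVALENCE of symmetric chains is $\Theta(n^{3/2}/\varepsilon)$.*

Without reversibility, a bound on the return time of the initial state is enough.

**Theorem 4.** *There is an $\varepsilon$-test for EQUIVALENCE of length $O(n^{3/2}/(\alpha\varepsilon))$ for arbitrary pairs $(P,Q)$, provided that the expected return time of $P$ to the initial state is at most $1/\alpha$.*

## 4 Preliminaries

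Throughout, $n\ge2$ and $0<\varepsilon\le1$. A *chain* is a stochastic matrix over $[n]$, and $P_i$ is the $i$th row of $P$.

**Definition 4.1 (Divergences).** For distributions $p,q$ over a finite set, let
$$H^2(p,q)=\frac12\sum_j(\sqrt{p_j}-\sqrt{q_j})^2,\qquad \chi^2(p,q)=\frac12\sum_j\frac{(p_j-q_j)^2}{p_j+q_j},$$
where $0/0=0$. Then $H^2\le\chi^2\le2H^2$. Over two points, $\chi^2$ is the symmetric chi-square divergence of [AFL24].

**Definition 4.2 (Distance between chains, [DDG18]).** Let $M_{ij}=\sqrt{P_{ij}Q_{ij}}$. Then $\mathrm{Dist}(P,Q)=1-\rho(M)$, where $\rho$ is the spectral radius.

**Definition 4.3 ($\varepsilon$-test).** A test of length $m$ receives independent trajectories $X_0,\dots,X_m$ of $P$ and $Y_0,\dots,Y_m$ of $Q$, where $X_0=Y_0=x$ is arbitrary. It is an *$\varepsilon$-test for EQUIVALENCE* if:

- when $P=Q$, it accepts with probability at least $2/3$;
- when $\mathrm{Dist}(P,Q)\ge\varepsilon$, it rejects with probability at least $2/3$.

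Observation 6.1 shows that no finite length suffices if we allow different initial states, or if we ask for tolerance with respect to $\mathrm{Dist}$.

Let $V$ be the set of states that $P$ can reach from $x$. In all our settings $x$ is recurrent, so $P$ is irreducible on $V$. We write $\pi$ for its stationary distribution there, extended by zero outside $V$. If $P$ is $\alpha$-reversible, then $\pi_i\ge\alpha$ for all $i\in V$.

In the analysis both trajectories are infinite. From any stopping time onward, a trajectory of $P$ can be generated from independent *successor lists*. The list of $i$ consists of independent samples from $P_i$, and each visit to $i$ uses its next entry. The same applies to $Q$.

**Definition 4.4 (Excursion).** An *excursion* from $y\in V$ is the part of a $P$-trajectory between consecutive visits to $y$. Its initial visit to $y$ is counted and its final one is not. We write $p_y(i)$ for the probability that it visits $i$.

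**Definition 4.5 (Weight function and energy).** A *weight function* is a nonzero $f:[n]\to[0,\infty)$ that vanishes outside $V$. For reversible $P$, let $c_{ij}=\pi_iP_{ij}=c_{ji}$ and
$$\|f\|^2=\sum_i\pi_if_i^2,\qquad \mathcal E(f)=\sum_{\{i,j\}}c_{ij}(f_i-f_j)^2 .$$
We write $R(i,j)$ for the effective resistance in the network on $V$ with conductances $c_{ij}$.

**Lemma 4.6 (Well known; see [LP17, LyP16]).** *The excursions from $y$ are independent and identically distributed. Each has expected length $1/\pi_y$ and makes $\pi_i/\pi_y$ visits to $i$ in expectation. If $P$ is reversible, then:*

1. *$R$ is a metric on $V$.*
2. *$p_y(i)=1/(\pi_yR(y,i))$ for $i\neq y$.*
3. *(Kirchhoff) There is a random spanning tree of $V$ that contains each edge $\{i,j\}$ with probability $c_{ij}R(i,j)$.*

By [DKW18], $O(D^{3/4}/\gamma)$ independent samples distinguish $p=q$ from $H^2(p,q)\ge\gamma$ over a domain of size $D$. A majority vote gives the following form.

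**Lemma 4.7 ([DKW18]).** *There is a constant $C_0$ and a procedure that receives $0<\delta\le1/3$ and $N$ samples from each of two distributions $p,q$ over at most $D$ points. With probability at least $1-\delta$, it accepts if $p=q$ and rejects if $\chi^2(p,q)>C_0D^{3/4}\ln(1/\delta)/N$.*

**Lemma 4.8 (Matrix Chernoff bound, [Tro12]).** *Let $\mathcal D$ be a positive definite quadratic form on $\mathbb R^d$. Let $\mathcal Z$ be a finite sum of independent random quadratic forms, each between $0$ and $\theta\mathcal D$. Then $\mathcal Z\ge\frac12\mathrm E[\mathcal Z]-\frac12\mathcal D$ with probability at least $1-de^{-1/(8\theta)}$.*

This is the lower tail in [Tro12, Theorem 1.1], applied to $\mathcal Z+\mathcal D$ in a basis where its expectation is the identity, with $\mathcal D$ split into $\lceil1/\theta\rceil$ equal deterministic summands.

## 5 Optimal-length algorithm for EQUIVALENCE

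In this section $P$ is $\alpha$-reversible. We first define an analogue of the slice-wise divergence of [AFL24] for chains.

**Definition 5.1 (Slice).** Let $f$ be a weight function. Write $i\sim j$ if $f_i/2<f_j<2f_i$, which is a symmetric relation. For $i\in\mathrm{supp}(f)$, the *slice* $P_i^f$ is obtained from $P_i$ by merging all states $j\not\sim i$ into one symbol $\bot$. The slice $Q_i^f$ is defined likewise.

**Definition 5.2 (Slice-wise divergence).**
$$\Delta_f(P,Q)=\frac1{\|f\|^2}\sum_{i\in \mathrm{supp}(f)}\pi_if_i^2\,\chi^2(P_i^f,Q_i^f).$$

The first lemma, proved in Subsection 5.1, says that every low-energy weight function exposes the distance.

**Lemma 5.3.** *For every chain $Q$ and every weight function $f$,*
$$\mathrm{Dist}(P,Q)\le7\Delta_f(P,Q)+12\,\mathcal E(f)/\|f\|^2 .$$

Testing on a set that the chain seldom leaves, with its exits merged into one symbol, is an idea of [CB19]. Their corresponding bound on the divergence is quadratic in the distance, whereas ours is linear.

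The second lemma, proved in Subsection 5.2, detects a large slice-wise divergence from single-step samples. It does not use reversibility.

**Lemma 5.4.** *There is a constant $C_1$ and a procedure with the following guarantee. It receives a weight function $f$ with support $S$ and, for every $i\in S$, some number $k_i\ge6\ln(200n)$ of independent samples from each of $P_i$ and $Q_i$. With probability at least $1-|S|/(50n)$, it accepts if $P=Q$ and rejects if*
$$\sum_{i\in S}k_if_i^2\,\chi^2(P^f_i,Q^f_i)>C_1\sqrt n\sum_{i\in S}f_i^2. \tag{1}$$

It remains to find a low-energy $f$ whose support both trajectories visit often. We set
$$\eta=\frac{\varepsilon}{4000},\quad r=\frac{12\ln(4n)}\eta,\quad L=\lceil C_2\ln(2n)\rceil,\quad K=\Big\lceil\frac{C_3\sqrt n}\varepsilon\Big\rceil,\quad m=\Big\lceil\frac{1200K}\alpha\Big\rceil .$$
Here $C_2$ is a sufficiently large constant, and in particular $L\ge6\ln(200n)$. Since $\log^2n=O(\sqrt n)$, we can then choose the constant $C_3$ so that
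$$K\ge2Lr,\qquad K\ge\lceil400\sqrt n\rceil/\eta,\qquad K>96C_1\sqrt n/\varepsilon. \tag{2}$$

**Definition 5.5 (Anchor).** For $y\in V$, let $I_y=\{i\in V:\pi_i\ge\pi_y,\ \pi_yR(y,i)\le r\}$. We call $y$ an *anchor* if some weight function $f$ supported in $I_y$ has $\mathcal E(f)\le\eta\|f\|^2$. The set of anchors is denoted by $W$.

The tester does not know $W$, and works with an empirical substitute.

**Definition 5.6 (Pilot).** The *pilot* of $y$ consists of the first $K$ excursions of $X$ from $y$, and ends at time $\tau_y$. Let $N_y(i)$ be its number of visits to $i$, and let $J_y(i)$ be the number of its excursions that visit $i$. Put
$$B_y=\{i:J_y(i)\ge L,\ N_y(i)\ge K/2\},$$
and note that $y\in B_y$. The pilot *succeeds* if some weight function $f$ supported in $B_y$ satisfies
$$\sum_{\text{steps } i\to j\text{ of the pilot}}(f_i-f_j)^2\le16\eta\sum_iN_y(i)f_i^2. \tag{3}$$
In that case $f^y$ denotes one such function, chosen by a fixed rule.

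Let $\nu_y(i)=K\pi_i/\pi_y$, which is the expectation of $N_y(i)$. Subsection 5.3 shows that the pilots are reliable.

**Lemma 5.7.** *With probability at least $0.99$, the following hold for all $y\in V$.*

- *(a) Every $i\in B_y$ has $R(y,i)\le2K/(L\alpha)$ and $\nu_y(i)/2\le N_y(i)\le2\nu_y(i)$.*
- *(b) If the pilot of $y$ succeeds, then $\mathcal E(f^y)\le130\eta\|f^y\|^2$.*
- *(c) If $y$ is an anchor, then its pilot succeeds.*

Subsection 5.4 shows that two trajectories of the same chain spend enough time around a common anchor.

**Lemma 5.8.** *If $P=Q$, then with probability at least $0.9$ there is an anchor $y$ with $\tau_y\le m$ and the following property. Every $i\in V$ with $R(y,i)\le6K/(L\alpha)$ is visited at least $2K\pi_i/\alpha$ times by $X$ during $[\tau_y,m)$, and at least as many times by $Y$ during $[0,m)$.*

These four lemmas imply the main theorem.

*Proof of Theorem 1.* Go over the states in increasing order of $\tau_y$. *Select* $y$ if its pilot succeeds and $B_y$ is disjoint from $B_z$ for every previously selected $z$.

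The *local test* of a selected $y$ is the procedure of Lemma 5.4 with $f=f^y$ and $k_i=N_y(i)\ge L$. For each $i\in\mathrm{supp}(f^y)$ it uses the first $k_i$ successors of $i$ in $X$ from time $\tau_y$ onward, and the first $k_i$ successors of $i$ in $Y$. The tester runs every local test whose samples all appear by time $m$. It accepts if and only if one of them accepts.

Through the successor lists, each local test is defined whether or not its samples appear in time. The selection of $y$, the function $f^y$ and the numbers $k_i$ are determined by $X_0,\dots,X_{\tau_y}$. Given this prefix the samples are independent, so the local test violates the guarantee of Lemma 5.4 with probability at most $|B_y|/(50n)$. The selected sets are disjoint, so the expected number of violations is at most $0.02$. Assume from now on that there is no violation and that the event of Lemma 5.7 holds.

*Soundness.* Suppose that $\mathrm{Dist}(P,Q)\ge\varepsilon$. Let $y$ be selected, and let $f=f^y$. Lemmas 5.3 and 5.7(b) give $\Delta_f(P,Q)\ge(\varepsilon-1560\eta)/7\ge\varepsilon/12$. On $B_y$ we have $N_y(i)\ge\nu_y(i)/2$ and $\nu_y(i)\ge N_y(i)/2\ge K/4$. Hence
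$$\sum_iN_y(i)f_i^2\,\chi^2(P_i^f,Q_i^f)\ge\frac{\Delta_f(P,Q)}2\sum_i\nu_y(i)f_i^2\ge\frac{K\varepsilon}{96}\sum_if_i^2 .$$
By (2) this implies (1), so every local test rejects.

*Completeness.* Suppose that $P=Q$, and let $y$ be the anchor of Lemma 5.8. Its pilot succeeds, so there is a selected $z$, possibly $y$ itself, with $\tau_z\le\tau_y$ and a state $w\in B_y\cap B_z$. By Lemma 5.7(a), every $i\in B_z$ satisfies
$$R(y,i)\le R(y,w)+R(w,z)+R(z,i)\le\frac{6K}{L\alpha},\qquad N_z(i)\le\frac{2K\pi_i}\alpha .$$
Thus all the samples of the local test of $z$ appear by time $m$, and this test accepts.

In either case the error probability is at most $0.02+0.01+0.1<1/3$. ∎

### 5.1 Proof of Lemma 5.3

We first symmetrize $M$, as in [Sch86]. Let $\bar M_{ij}=\sqrt{M_{ij}M_{ji}}$. The $\bar M$-weight of a closed walk is the geometric mean of the $M$-weights of the walk and its reversal. By Cauchy–Schwarz, $(\bar M^t)_{ii}\le(M^t)_{ii}\le\rho(M)^t$. Taking traces for large even $t$ gives $\rho(\bar M)\le\rho(M)$.

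Normalize $\|f\|=1$. For $i\in\mathrm{supp}(f)$, and for $j\sim i$ or $j=\bot$, put
$$a_{ij}=\pi_if_i^2P^f_i(j),\qquad b_{ij}=\pi_if_i^2Q_i^f(j),\qquad g_{ij}=(\sqrt{a_{ij}}-\sqrt{b_{ij}})^2 .$$
Then $\sum a_{ij}=\sum b_{ij}=1$ and $\sum g_{ij}\le2\Delta_f(P,Q)$. All sums below are over ordered pairs. The Rayleigh quotient of $\bar M$ at the unit vector $(\sqrt{\pi_i}f_i)_i$ gives
$$\rho(M)\ge\sum_{i\sim j}(a_{ij}b_{ij}a_{ji}b_{ji})^{1/4}. \tag{4}$$

For $u,v,u',v'\ge0$ we have the identity
$$\frac{u^2+v^2+u'^2+v'^2}4-\sqrt{uvu'v'}=\frac{(u-v)^2+(u'-v')^2}4+\frac{(\sqrt{uv}-\sqrt{u'v'})^2}2 .$$
Since $|\sqrt{uv}-\sqrt{u'v'}|\le|u-v|+|u-u'|+|u'-v'|$, the right side is at most
$$\tfrac74(u-v)^2+\tfrac74(u'-v')^2+\tfrac32(u-u')^2 .$$
Take $u,v,u',v'$ to be the square roots of $a_{ij},b_{ij},a_{ji},b_{ji}$. Reversibility gives $(u-u')^2=c_{ij}(f_i-f_j)^2$. Summing over $i\sim j$ and using (4),
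$$\frac12\sum_{i\sim j}(a_{ij}+b_{ij})-\rho(M)\le\frac72\sum_{i\sim j}g_{ij}+\frac32\sum_{i\sim j}c_{ij}(f_i-f_j)^2. \tag{5}$$

For the merged symbols, note that $b_{i\bot}\le2a_{i\bot}+2g_{i\bot}$, and that $f_i^2\le4(f_i-f_j)^2$ whenever $j\not\sim i$. Therefore
$$1-\frac12\sum_{i\sim j}(a_{ij}+b_{ij})=\frac12\sum_i(a_{i\bot}+b_{i\bot})\le\sum_ig_{i\bot}+6\sum_{i\not\sim j}c_{ij}(f_i-f_j)^2. \tag{6}$$
Adding (5) and (6) gives $1-\rho(M)\le7\Delta_f(P,Q)+12\mathcal E(f)$. ∎

### 5.2 Proof of Lemma 5.4

In the spirit of the work balance in [AFL24], we test each dyadic scale separately. Scales with few states receive a small error probability, which they can afford because their domains are small.

For $\ell\in\mathbb Z$, let $S_\ell=\{i:2^\ell\le f_i<2^{\ell+1}\}$ and $s_\ell=|S_{\ell-1}|+|S_\ell|+|S_{\ell+1}|$. For every nonempty $S_\ell$, let $\kappa_\ell=\sum_{i\in S_\ell}k_i$ and
$$p_\ell(i,j)=\frac{k_i}{\kappa_\ell}P_i^f(j),\qquad q_\ell(i,j)=\frac{k_i}{\kappa_\ell}Q_i^f(j)\qquad(i\in S_\ell).$$
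If $i\in S_\ell$ and $j\sim i$, then $j\in S_{\ell-1}\cup S_\ell\cup S_{\ell+1}$. Hence these distributions have a known domain of size at most $2s_\ell^2$.

We generate $\lfloor\kappa_\ell/2\rfloor\ge\kappa_\ell/3$ samples from each of them as in [DDG18]: draw $i$ with probability $k_i/\kappa_\ell$, and take the next unused sample of its row. By Chernoff's bound, a given row of a given chain runs out with probability at most $e^{-k_i/6}\le1/(200n)$.

Apply Lemma 4.7 with $\delta_\ell=s_\ell/(300n)$, and accept if all scales accept. Since $\sum_\ell s_\ell\le3|S|$, the probability that a row runs out or that some scale errs is at most $|S|/(50n)$. Assume that neither happens.

If $P=Q$, then we accept. Conversely, if we accept then every nonempty scale satisfies
$$\sum_{i\in S_\ell}k_i\chi^2(P_i^f,Q_i^f)=\kappa_\ell\,\chi^2(p_\ell,q_\ell)\le6C_0s_\ell^{3/2}\ln\frac{300n}{s_\ell}\le36C_0\sqrt n\,s_\ell,$$
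where we used $\ln(300z)\le6\sqrt z$ for $z\ge1$. Multiply by $4^{\ell+1}$, which bounds $f_i^2$ on $S_\ell$, and sum over $\ell$. Since
$$\sum_\ell4^{\ell+1}s_\ell\le21\sum_\ell4^\ell|S_\ell|\le21\sum_if_i^2,$$
inequality (1) fails for $C_1=756C_0$. ∎

### 5.3 Proof of Lemma 5.7

We begin with a concentration bound that does not use reversibility.

**Lemma 5.9.** *Fix $y,i\in V$, and consider $K'$ excursions from $y$ with fixed indices. Let $J$ be the number of them that visit $i$, and let $N$ be their total number of visits to $i$. Each of the following fails with probability $O(e^{-cL})$, for an absolute constant $c>0$.*

1. *If $K'p_y(i)<L/2$, then $J<L$.*
2. *If $K'p_y(i)\ge2L$, then $J\ge L$.*
3. *If $K'p_y(i)\ge L/2$, then $N$ is within a factor $2$ of $K'\pi_i/\pi_y$.*

*Proof.* The variable $J$ is binomial with mean $K'p_y(i)$. Chernoff's bound gives the first two items. In the third case it places $J$ between $3/4$ and $5/4$ times its mean.

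If $i=y$, then $N=K'$. Otherwise, given $J$, the variable $N$ is a sum of $J$ independent geometric variables with mean $\pi_i/(\pi_yp_y(i))$. Such a sum falls beyond $\lambda$ times its mean, on either side, with probability at most $e^{-J(\lambda-1-\ln\lambda)}$ [Jan18]. Take $\lambda=2/3$ and $\lambda=3/2$. ∎

Fix $y$, and let $U=\{i\in V:Kp_y(i)\ge L/2,\ \pi_i\ge\pi_y/4\}$. We show that each item of Lemma 5.7 fails for $y$ with probability $O(n)\,e^{-\Omega(L)}$. For large $C_2$, a union bound over $y$ then completes the proof. Note that $\eta K\ge L$ by (2).

**Item (a).** By Lemma 4.6 and (2), every $i\in I_y$ has $Kp_y(i)\ge2L$. Applying Lemma 5.9 to all states gives
$$I_y\subseteq B_y\subseteq U,\qquad \nu_y(i)/2\le N_y(i)\le2\nu_y(i)\ \text{ for all }i\in U. \tag{7}$$
For the second inclusion, a state with $Kp_y(i)<L/2$ has $J_y(i)<L$, and any other state outside $U$ has $N_y(i)\le2\nu_y(i)<K/2$. Finally, every $i\in U\setminus\{y\}$ has $R(y,i)=1/(\pi_yp_y(i))\le2K/(L\alpha)$.

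**Item (b).** Consider real functions $f$ that vanish outside $U$, and start the successor lists at the beginning of the pilot. Let $\mathcal Z(f)$ be the sum of $(f_i-f_j)^2$ over all $i\in U$ and the first $\lceil\nu_y(i)/2\rceil$ successors $j$ of $i$. Every edge that contributes to $\mathcal E(f)$ has an endpoint in $U$, so $\mathrm E[\mathcal Z(f)]\ge\frac K{2\pi_y}\mathcal E(f)$.

Let $\mathcal D(f)=\frac{\eta K}{\pi_y}\|f\|^2$, which is at least $\frac{\eta K}4\sum_if_i^2$. Each summand of $\mathcal Z$ is at most $2\sum_if_i^2\le\frac8{\eta K}\mathcal D(f)$. By Lemma 4.8, except with probability $ne^{-\eta K/64}$, all such $f$ satisfy
$$\mathcal Z(f)\ge\frac K{\pi_y}\Big(\frac14\mathcal E(f)-\frac\eta2\|f\|^2\Big).$$
Under (7), all the steps counted in $\mathcal Z$ belong to the pilot, so (3) gives $\mathcal Z(f^y)\le32\eta\frac K{\pi_y}\|f^y\|^2$. Together these yield $\mathcal E(f^y)\le130\eta\|f^y\|^2$.

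**Item (c).** Let $f$ witness that $y$ is an anchor, normalized so that $\|f\|^2=\pi_y$. Since $\pi_i\ge\pi_y$ on $I_y$, we have $f\le1$.

Split the left side of (3) into the steps on which $f$ decreases and those on which it increases. Decreasing steps start in $I_y$. Under (7), their contribution is at most the sum of $\max\{f_i-f_j,0\}^2$ over $i\in I_y$ and the first $\lfloor2\nu_y(i)\rfloor$ successors $j$ of $i$. This is a sum of independent $[0,1]$-valued variables with mean at most $\frac{2K}{\pi_y}\mathcal E(f)\le2\eta K$. It exceeds $4\eta K$ with probability at most $e^{-2\eta K/3}$.

The pilot is a closed walk, and by detailed balance its reversal has the same distribution. Hence the increasing steps also contribute at most $4\eta K$, except with probability $O(n)\,e^{-\Omega(L)}$. By (7), $f$ is supported in $B_y$ and $\sum_iN_y(i)f_i^2\ge K/2$, so (3) holds. ∎

### 5.4 Proof of Lemma 5.8

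We first show that no low-energy function avoids the anchors. The proof uses ball growing with exponential radii [Bar96], with each radius scaled by the stationary probability of its center. Partitions of small resistance diameter were studied in [AALO18].

**Lemma 5.10.** *Every weight function $u$ that vanishes on $W$ has $\mathcal E(u)>\frac\eta4\|u\|^2$.*

*Proof.* Suppose that $\mathcal E(u)\le\frac\eta4\|u\|^2$. Partition $V\setminus W$ in rounds. In each round, choose as center an unassigned state $y$ with the least $\pi_y$, and draw an exponential variable $\xi$ with mean $12/\eta$. The new part consists of all unassigned $i$ with $\pi_yR(y,i)\le\xi$. There are at most $n$ rounds, so with probability at least $3/4$ all draws are at most $r$. In that case the part with center $y$ lies in $I_y$.

Consider a round in which $i$ and $j$ are both unassigned. Its center has $\pi_y\le\min\{\pi_i,\pi_j\}$. Given that the part takes at least one of them, memorylessness and the triangle inequality bound the probability that it takes exactly one by
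$$\frac\eta{12}\min\{\pi_i,\pi_j\}\,R(i,j).$$
This therefore bounds the probability that the partition separates $i$ from $j$.

Let $Z$ be the sum of $c_{ij}\min\{u_i,u_j\}^2$ over the separated pairs in $V\setminus W$. Then
$$\mathrm E[Z]\le\frac\eta{12}\sum_{\{i,j\}}c_{ij}R(i,j)\min\{\pi_iu_i^2,\pi_ju_j^2\}\le\frac\eta{12}\|u\|^2 .$$
For the last inequality, view the sum as an expectation over the spanning tree of Lemma 4.6, root the tree, and charge each edge to its child endpoint. By Markov's inequality, some outcome has all draws at most $r$ and $Z\le\frac\eta6\|u\|^2$. Fix such an outcome.

For a part $S$, let $u_S$ equal $u$ on $S$ and zero elsewhere. A separated pair contributes
$$c_{ij}(u_i^2+u_j^2)\le2c_{ij}(u_i-u_j)^2+3c_{ij}\min\{u_i,u_j\}^2$$
to $\sum_S\mathcal E(u_S)$. Every other pair contributes exactly what it contributes to $\mathcal E(u)$. Hence
$$\sum_S\mathcal E(u_S)\le2\mathcal E(u)+3Z\le\eta\|u\|^2=\eta\sum_S\|u_S\|^2 .$$
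So some nonzero $u_S$ has $\mathcal E(u_S)\le\eta\|u_S\|^2$. The center of $S$ is then an anchor outside $W$, a contradiction. ∎

**Lemma 5.11.** *If $x\notin W$, then an excursion from $x$ visits $W$ with probability at least $\eta/4$.*

*Proof.* Constant functions on $V$ have zero energy, so $W\neq\emptyset$ by Lemma 5.10. For $i\in V$, let $u_i$ be the probability that the chain started at $i$ reaches $x$ before $W$. Then $u_x=1$, $u$ vanishes on $W$, and $u=Pu$ on the rest of $V$. Therefore
$$\mathcal E(u)=\sum_i\pi_iu_i\big(u_i-(Pu)_i\big)=\pi_x\big(1-(Pu)_x\big).$$
The last factor is the probability in question. Since $\|u\|^2\ge\pi_x$, Lemma 5.10 gives the claim. ∎

We now prove Lemma 5.8. Let $K_y=K+\lceil4K\pi_y/\alpha\rceil\le6K\pi_y/\alpha$. The expected duration of $K_y$ excursions from $y$ is at most $6K/\alpha$, so they take more than $m/2$ steps with probability at most $0.01$.

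We claim that with probability at least $0.91$, both trajectories complete $K_y$ excursions from a common anchor $y$ by time $m$. If $x\in W$, take $y=x$. Assume that $x\notin W$.

An *entry* is the first visit to $W$ within an excursion from $x$. The states of successive entries, in both trajectories, are independent samples from one distribution $\lambda$ over $W$. Let $b=\lceil400\sqrt n\rceil$. By Lemma 5.11, Wald's identity and (2), the expected time of the $b$th entry is at most $4b/(\eta\pi_x)\le4K/\alpha$. So, except with probability $0.02$, both trajectories make $b$ entries by time $m/2$.

A *match* is a pair consisting of one of the first $b$ entries of $X$ and one of the first $b$ entries of $Y$, both at the same state. The number of matches has mean $\mu=b^2\sum_i\lambda_i^2\ge b^2/n\ge400^2$. Its variance is at most $\mu+2b^3\sum_i\lambda_i^3\le\mu+2\mu^{3/2}$. By Chebyshev's inequality there are at least $\mu/2$ matches, except with probability $0.03$.

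Call an entry at $y$ *slow* if the next $K_y$ excursions from $y$ take more than $m/2$ steps. Entries occur at stopping times. So, given its state and the other trajectory, an entry is slow with probability at most $0.01$. The expected number of matches containing a slow entry is thus at most $0.02\mu$. Except with probability $0.04$, there are fewer than $\mu/2$ of them. Any remaining match proves the claim.

Finally, let $y,i\in V$ satisfy $R(y,i)\le6K/(L\alpha)$, and let $K'=K_y-K$. By Lemma 4.6, $K'p_y(i)\ge2L/3$. By Lemma 5.9, the excursions from $y$ numbered $K+1,\dots,K_y$ visit $i$ at least $2K\pi_i/\alpha$ times. For large $C_2$, this holds for all such pairs and both trajectories with probability at least $0.99$. In $X$ these excursions begin at time $\tau_y$. Together with the claim, this proves Lemma 5.8. ∎

## 6 Lower bound for EQUIVALENCE

The hard instances are stars whose leaves hold the walk for a long time. They force the birthday collision of Lemma 5.8.

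*Proof of Theorem 2.* Let $U=[n]\setminus\{x\}$, and put
$$h=\Big\lfloor\frac{n-1}2\Big\rfloor,\qquad\beta=\frac{1-\alpha}{n-1}\ge\alpha,\qquad\gamma=\frac{\alpha\varepsilon}{h\beta}.$$
For $n\ge5$ we have $\gamma\le4\alpha\varepsilon<1$. For $A\subseteq U$ of size $h$, define the chain $P^A$ as follows.

- From $x$, move to a uniform state of $A$ with probability $\varepsilon$, and otherwise stay.
- From a state of $A$, move to $x$ with probability $\gamma$, and otherwise stay.
- From a state of $U\setminus A$, move to a uniformly chosen different state of $U\setminus A$.

Every $P^A$ is reversible with respect to the distribution that gives mass $\alpha$ to $x$ and $\beta$ to each other state.

In the equal case, the input is $(P^A,P^A)$ for a uniform $A$. In the far case, it is $(P^A,P^{A'})$ for a uniform pair of disjoint sets. At most one state of $U$ lies outside $A\cup A'$, so the only transition common to $P^A$ and $P^{A'}$ is $x\to x$. Hence $\mathrm{Dist}(P^A,P^{A'})=\varepsilon$.

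A trajectory is determined by its *pattern*, which records when it is at $x$, and by one *label* for each departure from $x$, which records the destination. The patterns are independent of the sets and have the same distribution in both cases. Let $Z$ be the total number of labels in the two trajectories. Each departure after the first follows a return, and each step is a return with probability at most $\gamma$. Thus $\mathrm E[Z]\le2(1+\gamma m)$.

Fix patterns with $Z\le\sqrt h/4$. In both cases the labels are all distinct with probability at least $1-\binom Z2/h\ge31/32$. Given this, by symmetry, they form a uniform sequence of distinct elements of $U$. The total-variation distance between the observations in the two cases is therefore at most
$$\frac1{32}+\Pr\big[Z>\sqrt h/4\big]\le\frac1{32}+\frac{8(1+\gamma m)}{\sqrt h}.$$
An $\varepsilon$-test requires this to be at least $1/3$. For large $n$ this forces $m=\Omega(\sqrt h/\gamma)=\Omega(\sqrt n/(\alpha\varepsilon))$. ∎

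Reducibility is not essential here. For $\varepsilon\le1/2$, run the construction with $2\varepsilon$, and with a sufficiently small probability replace each step by a sample from the common stationary distribution. By continuity, the same bound holds for these irreducible chains.

We also record why Definition 4.3 has its particular form.

**Observation 6.1.** *For symmetric chains, no finite length suffices if the two initial states may differ, or if the test must accept whenever $\mathrm{Dist}(P,Q)=0$.*

*Proof.* On three states, let $P$ fix $1$ and swap $2,3$, and let $Q$ fix $2$ and swap $1,3$. Their distance is $1$. Started at $1$ and $2$ respectively, they produce the same trajectories as two copies of the identity chain.

For the second statement, add three states that are unreachable from the first three. Place on them either another copy of $(P,Q)$ or two identity chains. The distance is $1$ or $0$ respectively, and trajectories begun in the first three states are unaffected. ∎

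## 7 Extending the EQUIVALENCE test to non-reversible chains

Without reversibility, we replace Lemma 5.3 by a chain-rule bound along one excursion, which is closer to the argument of [AFL24]. Hellinger chain rules with a constant loss are known [Jay09, FHQR24]. We prove the version that we need.

**Lemma 7.1.** *Let $x\in B\subseteq V$, let $f$ be the indicator of $B$, and let $\zeta$ be the probability that an excursion from $x$ leaves $B$. Then*
$$\mathrm{Dist}(P,Q)\le8\sum_{i\in B}\frac{\pi_i}{\pi_x}\chi^2(P_i^f,Q_i^f)+2\zeta .$$

*Proof.* For $i\in B$, let $F_i$ be the total $M$-weight of the walks that start at $i$, stay in $B$, and end at their first positive-time visit to $x$. Since $M\le(P+Q)/2$ entrywise, $F_i\le1$.

Concatenating $k$ such walks from $x$ gives $F_x^k\le\sum_{t\ge k}(M^t)_{xx}\le\sum_{t\ge k}\rho(M)^t$. If $\rho(M)<1$, letting $k$ grow shows that $F_x\le\rho(M)$. In every case, then, $\mathrm{Dist}(P,Q)\le1-F_x$.

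Put $e_x=0$, $e_\bot=1$, and $e_j=1-F_j$ for $j\in B\setminus\{x\}$. Fix $i\in B$, and write $p=P_i^f$, $q=Q_i^f$ and $h=H^2(p,q)$. Let $\mu$ and $\sigma^2$ be the mean and variance of $e_j$ when $j$ is drawn from $p$. By Cauchy–Schwarz,
$$1-F_i=h+\sum_j\sqrt{p_jq_j}\,e_j\le h+\mu+\sum_j\sqrt{p_j}(\sqrt{q_j}-\sqrt{p_j})(e_j-\mu)\le\mu+h+\sigma\sqrt{2h}.$$
The function $\psi(z)=z+z^2$ is increasing and $3$-Lipschitz on $[0,1]$. Hence
$$\psi(1-F_i)\le\psi(\mu)+3h+3\sigma\sqrt{2h}\le\psi(\mu)+\sigma^2+8h\le\sum_jp_j\psi(e_j)+8\chi^2(p,q).$$
Iterate this inequality along an excursion from $x$, stopping when it returns or leaves $B$. The expected number of steps taken from $i$ is at most $\pi_i/\pi_x$, and the expected terminal value is $\psi(1)\zeta=2\zeta$. Since $z\le\psi(z)$, the lemma follows. ∎

*Proof of Theorem 4.* Keep $L$ as in Section 5. Take $K=\lceil C_4n^{3/2}/\varepsilon\rceil$ for a large constant $C_4$, and $m=\lceil500K/\alpha\rceil$. We use only the pilot of $x$. Let $B=\{i:J_x(i)\ge L\}$, and run one local test with the indicator $f$ of $B$ and $k_i=N_x(i)$. Accept if all its samples appear by time $m$ and it accepts.

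By Lemma 5.9, the following hold with probability at least $0.99$. The set $B$ contains every $i$ with $Kp_x(i)\ge2L$. Every $i\in B$ has $Kp_x(i)\ge L/2$, and $N_x(i)$ is within a factor $2$ of $K\pi_i/\pi_x$.

Suppose that $\mathrm{Dist}(P,Q)\ge\varepsilon$. For large $C_4$ we have $\zeta\le2Ln/K\le\varepsilon/4$, so Lemma 7.1 gives
$$\sum_{i\in B}k_i\,\chi^2(P_i^f,Q_i^f)\ge K\varepsilon/32>C_1n^{3/2}.$$
Thus (1) holds, and the local test rejects with probability at least $0.98$.

Suppose that $P=Q$. With probability at least $0.98$, both trajectories complete $5K$ excursions from $x$ by time $m$. By Lemma 5.9, except with probability $0.01$, the last $4K$ of these in each trajectory visit every $i\in B$ at least $2K\pi_i/\pi_x\ge k_i$ times. The local test errs with probability at most $0.02$, so the total error is below $1/3$. ∎

## References

- [AALO18] V. L. Alev, N. Anari, L. C. Lau, S. Oveis Gharan. Graph clustering using effective resistance. ITCS 2018.
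- [AFL24] T. Adar, E. Fischer, A. Levi. Improved bounds for high-dimensional equivalence and product testing using subcube queries. arXiv:2408.02347, 2024.
- [Bar96] Y. Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. FOCS 1996.
- [BFR+13] T. Batu, L. Fortnow, R. Rubinfeld, W. D. Smith, P. White. Testing closeness of discrete distributions. J. ACM, 2013.
- [CB19] Y. Cherapanamjeri, P. L. Bartlett. Testing symmetric Markov chains without hitting. COLT 2019.
- [CDL21] S. O. Chan, Q. Ding, S. H. Li. Learning and testing irreducible Markov chains via the $k$-cover time. ALT 2021.
- [CDVV14] S. O. Chan, I. Diakonikolas, G. Valiant, P. Valiant. Optimal algorithms for testing closeness of discrete distributions. SODA 2014.
- [DDG18] C. Daskalakis, N. Dikkala, N. Gravin. Testing symmetric Markov chains from a single trajectory. COLT 2018.
- [DK16] I. Diakonikolas, D. M. Kane. A new approach for testing properties of discrete distributions. FOCS 2016.
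- [DKW18] C. Daskalakis, G. Kamath, J. Wright. Which distribution distances are sublinearly testable? SODA 2018.
- [FHQR24] D. J. Foster, Y. Han, J. Qian, A. Rakhlin. Online estimation via offline estimation: an information-theoretic framework. NeurIPS 2024.
- [FW22] S. Fried, G. Wolfer. Identity testing of reversible Markov chains. AISTATS 2022.
- [HR22] W. Huleihel, Y. Refael. Mathematical framework for online social media auditing. arXiv:2209.05550, 2022.
- [Jan18] S. Janson. Tail bounds for sums of geometric and exponential variables. Statist. Probab. Lett., 2018.
- [Jay09] T. S. Jayram. Hellinger strikes back: a note on the multi-party information complexity of AND. RANDOM 2009.
- [Lev85] L. A. Levin. One-way functions and pseudorandom generators. STOC 1985.
- [LP17] D. A. Levin, Y. Peres. *Markov Chains and Mixing Times*, 2nd ed. AMS, 2017.
- [LyP16] R. Lyons, Y. Peres. *Probability on Trees and Networks*. Cambridge University Press, 2016.
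- [Sch86] A. J. Schwenk. Tight bounds on the spectral radius of asymmetric nonnegative matrices. Linear Algebra Appl., 1986.
- [Tro12] J. A. Tropp. User-friendly tail bounds for sums of random matrices. Found. Comput. Math., 2012.
- [WK20] G. Wolfer, A. Kontorovich. Minimax testing of identity to a reference ergodic Markov chain. AISTATS 2020.

## A Explicit algorithms

**Algorithm 1: the slice-wise test of Lemma 5.4.**

*Input:* a weight function $f$, and $k_i$ samples from each of $P_i$ and $Q_i$ for every $i\in\mathrm{supp}(f)$.

1. For every nonempty scale $S_\ell$:
   - For each chain, draw $\lfloor\kappa_\ell/2\rfloor$ independent indices $i\in S_\ell$ with probabilities $k_i/\kappa_\ell$.
   - Pair each index $i$ with the next unused sample $j$ of its row, replacing $j$ by $\bot$ if $j\not\sim i$. Reject if a row runs out.
   - Run the procedure of Lemma 4.7 on the two lists of pairs, with $\delta=s_\ell/(300n)$. Reject if it rejects.
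2. Accept.

**Algorithm 2: the $\varepsilon$-test of Theorem 1.**

*Input:* $X_0,\dots,X_m$ and $Y_0,\dots,Y_m$, with the parameters of Section 5.

1. Set $T\gets\emptyset$.
2. For every $y$ with $\tau_y\le m$, in increasing order of $\tau_y$:
   - Compute $N_y$, $J_y$ and $B_y$. Skip $y$ if $B_y\cap T\ne\emptyset$.
   - Consider the quadratic form on $\mathbb R^{B_y}$ given by the left side of (3) minus its right side. Skip $y$ if it is positive definite.
   - Take a nonzero vector on which the form is nonpositive, and let $f^y$ be its entrywise absolute value, which satisfies (3). Set $T\gets T\cup B_y$.
   - For every $i\in\mathrm{supp}(f^y)$, collect the first $N_y(i)$ successors of $i$ in $X_{\tau_y},\dots,X_m$ and in $Y_0,\dots,Y_m$.
   - If all these samples exist, run Algorithm 1 on them with $f^y$. Accept if it accepts.
3. Reject.
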